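# Amplitude equations for perturbations of free hydromagnetic convection carrying a mean flow: derivation and proof of validity

Claude

*Autonomous unpublished manuscript*

We consider large-scale weakly nonlinear perturbations of a steady or uniformly drifting, doubly periodic regime of free hydromagnetic convection in a rotating layer. The known amplitude equations are formal. They require the α-effect to be insignificant, and the leading mean flow to vanish or to be tied to the mean magnetic field. We remove both restrictions. In coordinates moving with the cells we obtain a closed evolutionary system for the strain of the pattern, the mean flow and the mean field. For diffusively spectrally stable regimes we prove that it approximates solutions of the full Boussinesq equations on the diffusive time scale. Under a non-resonance condition its solutions decay, however large they are initially, and the approximation holds for all time. We also find a criterion for a symmetric regime without the α-effect to be unstable with a growth rate of first order in the scale ratio.

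*Keywords:* thermal convection, magnetic dynamo, mean flow, phase dynamics, amplitude equations, eddy diffusivity

## 1. Introduction

We take up a problem left open by Zheligovsky (2009), cited below as Zh09; see also Zheligovsky (2011). That paper derives amplitude equations for perturbations of size $\varepsilon$ and horizontal scale $\varepsilon^{-1}$ of a free (unforced) convective hydromagnetic (CHM) regime with an insignificant α-effect. Its expansion exists only when the mean flow vanishes at order $\varepsilon$. Section 10 of Zh09 attributes the secular growth that otherwise occurs to advection of the cells, and suggests that a change of coordinates might remove it. Chertovskih and Zheligovsky (2015), cited as CZ15, admit a mean flow for symmetric steady regimes. Their flow must be proportional to the mean magnetic field and depend on one slow variable, along a special direction. Neither paper estimates the error.

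Here the mean flow is an arbitrary smooth periodic solenoidal field of two slow variables with zero average, and the regime needs no symmetry. Such a flow displaces the cells by distances of order one, and the strained pattern acts back on it like an elastic solid. The amplitude equations (19) describe the resulting waves. Our main result, Theorem 2, proves their validity for times of order $\varepsilon^{-2}$. Theorem 3 extends it to all times, and Section 8 gives the instability criterion. Unlike Zh09, we treat only space-periodic regimes that are steady in some uniformly moving frame.

Several ingredients are borrowed. Averaging conservation laws over a family of periodic solutions is due to Whitham (1965). That Galilean invariance makes phase dynamics propagative was shown by Coullet and Fauve (1985) and Frisch et al. (1986), and for convective rolls by Fauve et al. (1987). Resonant averaging follows Majda and Rosales (1984), Schochet (1994) and Jiang and Levermore (2011). Our norms are of the kind used by Duchon and Robert (1988).

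The closest rigorous results concern parabolic systems without the solenoidality constraint. Modulation equations were justified in one dimension by Doelman et al. (2009) and Johnson et al. (2014), and in two dimensions without conservation laws by Melinand and Rodrigues (2024). Rodrigues and Wheeler (2025) proved nonlinear stability in two dimensions with conservation laws, and left the validation of modulation equations open. From these works we take the use of phase gradients as unknowns and the form of the spectral hypotheses.

## 2. Governing equations and the perturbed regime

The layer $0\le x_3\le L$ has stress-free, perfectly conducting, isothermal boundaries. Let $V$ be the velocity, $H$ the magnetic field and $\Theta$ the deviation of temperature from the conductive profile. We impose the boundary conditions by taking all fields $2L$-periodic in $x_3$, with $V_1,V_2,H_1,H_2$ even and $V_3,H_3,\Theta$ odd. With the parameters of Zh09, the equations are $\nabla\cdot V=\nabla\cdot H=0$ and

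$$
\begin{aligned}
\partial_tV&=\nabla\cdot(\Sigma-PI),&\Sigma&=\nu\nabla V-V\otimes V+H\otimes H+\partial_3^{-1}(\tau V\times e_3+\beta\Theta e_3)\otimes e_3,\\
\partial_tH&=\nabla\times E,&E&=V\times H-\eta\nabla\times H,\\
\partial_t\Theta&=\nabla\cdot\mathbf j,&\mathbf j&=\kappa\nabla\Theta-\Theta V+\delta(\partial_3^{-1}V_3)e_3.
\end{aligned}\tag{1}
$$

Here $(\nabla V)_{il}=\partial_lV_i$, the divergence of a matrix is taken row by row, and $\partial_3^{-1}$ annihilates functions independent of $x_3$. We have thus absorbed in the pressure the Coriolis force on the vertically averaged flow. This force is a gradient, since that flow is planar and solenoidal (cf. CZ15).

The perturbed regime is a smooth solution $W_0(x-c_0t)$, where $W_0=(V_0,H_0,\Theta_0)$ is periodic with respect to a horizontal lattice $\Gamma$. The dual lattice is $\Gamma^*$, and $\langle\cdot\rangle$ is the mean over a cell of height $2L$. We assume $\langle V_0\rangle=0$. The horizontal drift $c_0$ and the mean $\langle H_0\rangle$ are arbitrary.

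Let $\mathcal L$ be the linearisation of the right-hand side of (1) in the drifting frame. Let $\mathcal L_k$ be its restriction to solenoidal Bloch waves $e^{\mathrm ik\cdot x}w_k(x)$ with cell-periodic $w_k$. The first of the following hypotheses is assumed throughout, and the second from Section 7 on wherever stated.

**(A)** On cell-periodic fields of zero mean, $\mathcal L$ has the eigenvalue zero with algebraic multiplicity two and independent eigenfunctions $\partial_1W_0,\partial_2W_0$.

**(B)** Its other eigenvalues on these fields, and all eigenvalues of $\mathcal L_k$ for $k\notin\Gamma^*$, have negative real parts.

Hypothesis (A) is the genericity assumption of CZ15.

Perturbations are periodic in a box of $N\times N$ cells, and $\varepsilon=1/N$. Their wave vectors are $K=p+k$, where $p\in\Gamma^*\times(\pi/L)\mathbb Z$, and $k=\varepsilon q$ with $q\in\Gamma^*$ lies in the first Brillouin zone. In terms of Fourier coefficients, put

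$$
\|f\|_j=\sum_K(1+|K|)^j|\hat f(K)|,\qquad
\|f\|_{j,\mu}=\sum_K(1+|K|)^j\sup_t e^{-\mu t}|\hat f(K,t)|.\tag{2}
$$

The norm $\|f\|_0$ bounds $\max|f|$, and $\|fg\|_{j,\mu}\le\|f\|_{j,0}\|g\|_{j,\mu}$. The positive constants $C,\gamma,\gamma'$ below do not depend on $\varepsilon$.

## 3. Coordinates moving with the cells

Let $x=y+\xi(y_1,y_2,t)$ with $\xi$ horizontal, and put $F=\nabla_y\xi$, $G=I+F$, $J=\det G$. Then $\nabla_x=G^{-T}\nabla_y$, and the Piola identities read

$$
J\nabla_x\cdot f=\nabla_y\cdot(JG^{-1}f),\qquad JG^{-1}\nabla_x\times f=\nabla_y\times(G^Tf).
$$

Let $\mathcal Q$ be the Fourier multiplier $K\otimes K/|K|^2$ in $y$, equal to zero at $K=0$, and let $\mathcal P=I-\mathcal Q$. Our unknown is $z=(F,w)$, where

$$
w=(u,h,\theta)-W_0,\qquad u=\mathcal P(JV),\quad h=JG^{-1}H,\quad\theta=J\Theta.\tag{3}
$$

For small $F$, the velocity and pressure are recovered by

$$
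\begin{gathered}
V=J^{-1}G(I+\mathcal PF)^{-1}u,\qquad P=\sum_i(\mathcal Q_x\Sigma_i)_i,\\
\mathcal Q_xf=G^{-T}\big[I+\mathcal Q(JG^{-1}G^{-T}-I)\big]^{-1}\mathcal Q(JG^{-1}f),
\end{gathered}\tag{4}
$$

where $\Sigma_i$ is the $i$th row of $\Sigma$. The first formula holds because $JG^{-1}V$ is solenoidal in $y$. The operator $\mathcal Q_x$ is $\nabla_x\nabla_x^{-2}\nabla_x\cdot$ written in the new variables.

We are free to choose the motion of the coordinates. Take linear combinations $\Psi_1,\Psi_2$ of $\partial_1W_0,\partial_2W_0$ such that $\langle\Psi_l\cdot\partial_iW_0\rangle=\delta_{li}$. Let $\chi$ retain only the harmonics with $|K|\le k_0$, where $k_0$ is small and independent of $\varepsilon$. We set

$$
\partial_t\xi_l=c_{0l}-\chi(\Psi_l\cdot w),\qquad l=1,2,\tag{5}
$$

and denote the right-hand side by $\dot\xi$. Equations (1) become a system of conservation laws:

$$
\begin{gathered}
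\partial_tz=\mathcal D\Phi(z),\qquad \mathcal D\Phi=(\nabla\Phi^F,\ \mathcal P\nabla\cdot\Phi^u,\ \nabla\times\Phi^h,\ \nabla\cdot\Phi^\theta),\\
\Phi^F=\dot\xi,\qquad\Phi^u=J(\Sigma-PI+V\otimes\dot\xi)G^{-T},\\
\Phi^h=G^T(E-\dot\xi\times H),\qquad\Phi^\theta=JG^{-1}(\mathbf j+\Theta\dot\xi).
\end{gathered}\tag{6}
$$

Conversely, a solution of (6) with small $F$ gives a solution of (1). Only the projected momentum equation needs checking. Its residual $f$ in (1) is solenoidal in $x$ by (4), and $\mathcal P(Jf)=0$ by (6). Hence $(I+\mathcal PF)JG^{-1}f=0$, and $f=0$.

We call $z$ *admissible* if it has the parities of Section 2, $F=\chi F$ is the gradient of a periodic horizontal field, $u$ and $h$ are solenoidal, and the mean of $z$ over the box vanishes. System (6) preserves these properties.

Write $\Phi(z)=\Phi(0)+\Phi_1z+\mathcal N(z)$, where $\Phi_1$ is linear and $\mathcal N(z)=\Phi_2(z,z)+\cdots$ with $\Phi_2$ symmetric. Then $\mathcal D\Phi(0)=0$, and the linearisation of (6) is $\mathcal M=\mathcal D\Phi_1$. The inverses in (4) are Neumann series. Thus $\Phi$ is a convergent power series built from products, bounded multipliers and one differentiation. For small $\|z\|_{2,0}$ and $\|z'\|_{2,0}$ it follows, uniformly in $\mu$, that

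$$
\begin{gathered}
\|\mathcal N(z)-\mathcal N(z')\|_{1,\mu}\le C(\|z\|_{2,0}+\|z'\|_{2,0})\|z-z'\|_{2,\mu},\\
\|\mathcal N(z)-\Phi_2(z,z)\|_{1,0}\le C\|z\|_{2,0}^3.
\end{gathered}\tag{7}
$$

## 4. Strained regimes and equations for the mean fields

Consider $\mathcal D\Phi(F,w)=0$ for constant $F$ and cell-periodic $w$. On zero-mean $w$ its linearisation at the origin is

$$
\mathcal M'w=\mathcal Lw-\sum_l\langle\Psi_l\cdot w\rangle\,\partial_lW_0.\tag{8}
$$

This elliptic operator equals $-I$ on the span of the $\partial_lW_0$, and agrees with $\mathcal L$ on the quotient by that span. By (A) it is invertible. The implicit function theorem in Sobolev spaces gives a locally unique family of smooth solutions, analytic in the small parameters $F$, $U=\langle V\rangle$ and $b=\langle h-H_0\rangle$. These are drifting regimes with the lattice $G\Gamma$.

Every nearby drifting regime has a unique small translate satisfying (5), since $\langle\Psi_l\cdot\partial_iW_0\rangle=\delta_{li}$. The member with mean flow $U$ is therefore a translate of a Galilean boost of the member with $U=0$. For the latter, denote the drift velocity by $c(F,b)$, and define the horizontal stress and the vertical e.m.f.

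$$
\sigma_{il}(F,b)=\langle H_iH_l-V_iV_l\rangle\quad(i,l=1,2),\qquad
\alpha(F,b)=\langle(V-c)\times H\rangle\cdot e_3.\tag{9}
$$

Now let the parameters depend on $Y=\varepsilon(y_1,y_2)$ and $s=\varepsilon t$. The cell means of the fluxes in (6) define the two-dimensional system

$$
\begin{aligned}
\partial_sF&=\nabla(U+c),\\
\partial_s(JU)&=\nabla\cdot\big[J(\sigma+U\otimes c-\varpi I)G^{-T}\big],&\nabla\cdot(JG^{-1}U)&=0,\\
\partial_sb&=\nabla\alpha\times e_3,&\nabla\cdot b&=0.
\end{aligned}\tag{10}
$$

In the fixed slow coordinates $X=\varepsilon(x_1,x_2)$ the second equation is $\partial_sU=\nabla_X\cdot(\sigma-U\otimes U-\varpi I)$. Hence the pressure $\varpi$ is given by (4) in the variables $Y$, with $\sigma-U\otimes U$ in place of $\Sigma$.

Put $m=\mathcal P(JU)$, so that $U=J^{-1}G(I+\mathcal PF)^{-1}m$, and let $\zeta=(F,m,b)$. Then (10) takes the form

$$
\partial_s\zeta=\mathcal W(\zeta)=\mathcal W_1\zeta+\mathcal W_2(\zeta,\zeta)+\cdots.
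$$

Let $c_i,\sigma_i,\alpha_i$ be the Taylor terms of degree $i$ in $(F,b)$. In two dimensions $JG^{-T}=I+F^\dagger$, where $F^\dagger=(\operatorname{tr}F)I-F^T$ has zero divergence. Consequently,

$$
\begin{aligned}
\mathcal W_1&=\big(\nabla(m+c_1),\ \ \mathcal P\nabla\cdot(\sigma_1+m\otimes c_0),\ \ \nabla\alpha_1\times e_3\big),\\
\mathcal W_2&=\big(\nabla(U_2+c_2),\ \ \mathcal P\nabla\cdot S_2,\ \ \nabla\alpha_2\times e_3\big),\\
S_2&=\sigma_2+m\otimes c_1+U_2\otimes c_0+(\sigma_1+m\otimes c_0-\varpi_1I)F^\dagger,
\end{aligned}\tag{11}
$$

with $U_2=\mathcal Q(Fm)-m\operatorname{tr}F$ and $\varpi_1=\nabla^{-2}\nabla\cdot(\nabla\cdot\sigma_1)$.

So far (10) is only a definition. To connect it with (6), consider fields depending on $Y$ and $y$ independently. For fixed $p,q$, the multiplier $\mathcal Q(p+\varepsilon q)$ tends to $\mathcal Q(p)$ if $p\ne0$, and equals $\mathcal Q(q)$ if $p=0$. Let $\Phi^0$ be obtained from $\Phi$ by using this limit for $\mathcal Q$, differentiating in $y$ alone, and replacing $\chi$ by $\langle\cdot\rangle$. Let $\mathcal D_y$ and $\mathcal D_Y$ denote $\mathcal D$ acting in the indicated variables.

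Take a small smooth periodic $\zeta(Y)$ of zero average, with $F$ a gradient and $m,b$ solenoidal. Define

$$
Z(\zeta)=Z_1\zeta+Z_2(\zeta,\zeta)+\cdots
$$

as the sum of $\zeta(Y)$ and the zero-mean part of the cell solution with parameters $(F,U,b)(Y)$. Thus $\langle Z_1\zeta\rangle=\zeta$ and $\langle Z_2\rangle=0$.

**Lemma 1.** *The following identities hold:*

$$
\mathcal D_y\Phi^0(Z(\zeta))=0,\qquad\mathcal D_Y\langle\Phi^0(Z(\zeta))\rangle=\mathcal W(\zeta).\tag{12}
$$

*Proof.* Both the limit of $\mathcal Q$ and multiplication by a function of $Y$ preserve the splitting into mean and zero-mean parts. The operators in (4) therefore act on zero-mean parts as in the cell problem with frozen $F$, and on means as in the slow variables. They return the velocity of the cell solution, and its pressure plus $\varpi(Y)$. Since $\langle\Psi_l\rangle=0$, formula (5) returns its drift $U+c$.

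Hence $\Phi^0(Z(\zeta))$ is the flux of the cell solution, with $-\varpi JG^{-T}$ added to $\Phi^u$. The added term does not depend on $y$, which gives the first identity.

The horizontal block of $\langle\Sigma+V\otimes\dot\xi\rangle$ is $\sigma-U\otimes U+U\otimes(U+c)$, and $\langle\Phi^h_3\rangle=\alpha$. The other means entering $\mathcal D_Y$ vanish by parity. This gives the second identity. ∎

## 5. Long-wave modes: wave speeds and eddy diffusivity

A harmonic of $\zeta$ with wave vector $q=\rho\ell$, where $|\ell|=1$ and $\rho\ne0$, lies in the four-dimensional space

$$
\mathbb E_q=\{(r\otimes\ell,\ \mathsf m\,n,\ \mathsf b\,n):\ r\in\mathbb C^2,\ \mathsf m,\mathsf b\in\mathbb C\},\qquad n=\ell\times e_3.
$$

On this space $\mathcal W_1$ acts as $-\mathrm iA(q)$, where $A$ is real and $A(\rho\ell)=\rho A(\ell)$ for either sign of $\rho$.

**Theorem 1.** *For small $k\ne0$, the operator $\mathcal L_k$ has exactly four eigenvalues near zero, counted with multiplicity. They are the eigenvalues of an operator on $\mathbb E_k$,*

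$$
\Lambda(k)=-\mathrm iA(k)-D(k)+O(|k|^3),\tag{13}
$$

*where $D(\rho\ell)=\rho^2D(\ell)$ is real. The remainder is uniform in direction.*

*Proof.* Let $\mathcal M_k$ be the restriction of $\mathcal M$ to Bloch waves with $k=\rho\ell$. The multipliers $\mathcal Q(p+\rho\ell)$ with $p\neq0$, and $\mathcal Q(\rho\ell)=\ell\otimes\ell$, extend analytically to $\rho=0$. Identify the solenoidal subspaces for different $\rho$ by means of $\mathcal P$. Then $\mathcal M_{\rho\ell}$ is a family with compact resolvent, analytic in $\rho$ and continuous in $\ell$.

At $\rho=0$ its range consists of zero-mean fields, because (6) is in divergence form. On these fields it equals the invertible operator $\mathcal M'$. Zero is therefore a semisimple eigenvalue, and $\langle\cdot\rangle$ maps the kernel isomorphically onto $\mathbb E_\ell$.

The spectral projection of this isolated eigenvalue continues analytically in $\rho$ (Kato 1976, Chapter VII). Write it as $R(k)\Pi(k)$, where $\Pi$ maps into $\mathbb E_k$ and $\langle Ra\rangle=\Pi Ra=a$. By ellipticity, $R$ is bounded into every Sobolev space. Setting $\Lambda=\langle\mathcal M_kR\rangle$, we have

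$$
\mathcal M_kR=R\Lambda,\qquad\Pi\mathcal M_k=\Lambda\Pi,\qquad\Pi(k)=\langle\cdot\rangle+O(|k|)\ \text{ on }L^2.\tag{14}
$$

By the linear part of (12), $R$ equals $Z_1$ at $\rho=0$, and $\rho^{-1}\langle\mathcal D\Phi_1R\rangle\to-\mathrm iA(\ell)$. This gives (13). The operator $D$ is real because $\Lambda(-k)=\overline{\Lambda(k)}$.

It remains to compare $\mathcal M_k$ with $\mathcal L_k$. Linearising (3) gives $w=w_E+(\xi'\cdot\nabla)W_0+O(|k||\xi'|)$, where $\xi'=\xi-c_0t$ and $w_E$ is the perturbation in the uniformly drifting frame. In the variables $(w_E,\xi')$, the linear system is triangular:

$$
\partial_tw_E=\mathcal L_kw_E,\qquad\partial_t\xi'=-(I+O(|k|))\xi'-\big(\langle\Psi_l\cdot w_E\rangle\big)_{l=1,2}.
$$

The two additional eigenvalues of $\mathcal M_k$ are thus close to $-1$. ∎

The eddy diffusivity $D$ requires one auxiliary problem. The order $\rho$ terms of $\mathcal M_kR=R\Lambda$ and of the solenoidality conditions determine the zero-mean field $\partial_\rho R|_{\rho=0}$ by inversion of $\mathcal M'$. Since $\langle\mathcal M_k\,\cdot\,\rangle=O(\rho)$, this field and $Z_1$ determine $\Lambda$ up to order $\rho^2$.

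If some $A(\ell)$ has a non-real eigenvalue, the regime is unstable by Theorem 1, with a growth rate proportional to $|k|$. Suppose instead that $A(q)$ is diagonalisable, with real eigenvalues $\omega$ and spectral projections $\pi_\omega(q)$. Put

$$
\bar D=\sum_\omega\pi_\omega D\pi_\omega,\qquad
\mathsf X=\mathrm i\sum_{\omega\ne\omega'}\frac{\pi_\omega D\pi_{\omega'}}{\omega-\omega'}.
$$

Conjugation by $I+\varepsilon\mathsf X$ turns $\Lambda(\varepsilon q)$ into $-\mathrm i\varepsilon A(q)-\varepsilon^2\bar D(q)+O(\varepsilon^3)$. The two leading terms commute. Hence, for fixed $q$ and bounded $\varepsilon^2t\ge0$,

$$
e^{t\Lambda(\varepsilon q)}=e^{-\mathrm i\varepsilon tA(q)}e^{-\varepsilon^2t\bar D(q)}+O(\varepsilon).\tag{15}
$$

Our last hypothesis says that long waves are damped diffusively.

**(C)** $|e^{t\Lambda(k)}|\le Ce^{-\gamma|k|^2t}$ for all small $k\neq0$ and all $t\ge0$.

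It holds whenever the eigenvalues of $A(\ell)$ are real, semisimple and of constant multiplicities, and those of $\bar D(\ell)$ have positive real parts. Indeed, the conjugation above is then uniform in $\ell$, and Gronwall's inequality absorbs the cubic remainder.

Conversely, take $k=\pm\rho\ell$ and $t=s/\rho$ in (C), and let $\rho\to0^+$. This bounds $e^{\pm\mathrm isA(\ell)}$, so $A$ is diagonalisable with real eigenvalues. Since $\pi_\omega$ is the average of $e^{\mathrm is(\omega-A)}$ over $s$, it is bounded too. Using also (15), we find that (C) implies, for all real $s$ and $T\ge0$,

$$
|e^{\mathrm isA(q)}|+|\pi_\omega(q)|\le C,\qquad|e^{-T\bar D(q)}|\le Ce^{-\gamma|q|^2T}.\tag{16}
$$

## 6. Quadratic terms: amplitude equations

For non-zero $q'$, $q''$ and $q=q'+q''$, define

$$
\mathcal W_2(a'e^{\mathrm iq'\cdot Y},a''e^{\mathrm iq''\cdot Y})=\mathcal B_{q'q''}(a',a'')\,e^{\mathrm iq\cdot Y}.
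$$

By (11), $|\mathcal B_{q'q''}|\le C|q|$. The next lemma shows that $\mathcal B$ is the interaction coefficient of long waves in the full system. Bloch waves are identified with their periodic factors.

**Lemma 2.** *For fixed $q',q''$, as $\varepsilon\to0$,*

$$
\Pi(\varepsilon q)\,\mathcal D\Phi_2\big(R(\varepsilon q')a',R(\varepsilon q'')a''\big)=\varepsilon\,\mathcal B_{q'q''}(a',a'')+o(\varepsilon)|a'||a''|.\tag{17}
$$

*Proof.* Let $z_2$ be the periodic factor of $Z_2(a'e^{\mathrm iq'\cdot Y},a''e^{\mathrm iq''\cdot Y})$. Let $\tilde z_2$ be its solenoidal projection at the Bloch vector $\varepsilon q$. Then $\langle\tilde z_2\rangle=0$ and $\tilde z_2\to z_2$. Put

$$
g=\Phi_1\tilde z_2+\Phi_2\big(R(\varepsilon q')a',R(\varepsilon q'')a''\big).
$$

The multipliers in $\Phi_1,\Phi_2$ converge pointwise to those in $\Phi^0$. By dominated convergence, $g$ tends in $\|\cdot\|_1$ to the corresponding bilinear coefficient of $\Phi^0(Z(\zeta))$. Lemma 1 then gives

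$$
\|\mathcal Dg\|_0\to0,\qquad\langle\mathcal Dg\rangle=\varepsilon\mathcal B_{q'q''}(a',a'')+o(\varepsilon).
$$

By (14), $\Pi\mathcal Dg=\langle\mathcal Dg\rangle+O(\varepsilon)\|\mathcal Dg\|_0$ has the same expansion. The first term of $g$ contributes only $\Pi\mathcal M\tilde z_2=\Lambda\Pi\tilde z_2=O(\varepsilon^2)$. ∎

Let $T=\varepsilon^2t$. We represent the strain, mean flow and mean field perturbation as $\varepsilon\zeta$, where

$$
\zeta=\sum_{q\in\Gamma^*\setminus\{0\}}e^{\mathrm iq\cdot Y}e^{-\mathrm isA(q)}a_q(T),\qquad a_q\in\mathbb E_q,\quad a_{-q}=\overline{a_q}.\tag{18}
$$

The **amplitude equations** are

$$
\frac{da_q}{dT}=-\bar D(q)a_q+\sum_{q'+q''=q}\ \sum_{\omega'+\omega''=\omega}\pi_\omega(q)\,\mathcal B_{q'q''}\big(\pi_{\omega'}(q')a_{q'},\pi_{\omega''}(q'')a_{q''}\big).\tag{19}
$$

Here $\omega,\omega',\omega''$ run over the eigenvalues of $A(q),A(q'),A(q'')$, respectively.

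By a solution on $[0,T_0]$ we mean continuous amplitudes satisfying the integral form of (19), with $\sum_q\sup_T|a_q|<\infty$. Under (C), the bound $\int_0^T|q|e^{-\gamma|q|^2T'}dT'\le C\sqrt T$ makes the integral map a contraction for small $T$. A unique solution therefore exists, and continues as long as $\sum_q|a_q(T)|$ stays bounded. The same estimate with weights $|q|^j$ shows that smooth data remain smooth.

## 7. Validity of the amplitude equations

**Theorem 2.** *Assume (A)–(C). Let the admissible initial data satisfy*

$$
\|z(0)-\varepsilon z_*(\varepsilon y,y)\|_2=o(\varepsilon),
$$

*where $z_*(Y,y)$ is smooth and periodic, and $\langle z_*\rangle=\sum_{q\ne0}a_q(0)e^{\mathrm iq\cdot Y}$ with $a_q(0)\in\mathbb E_q$. Let (19) have a solution on $[0,T_0]$. Then, for small $\varepsilon$, system (6), and hence (1), has a classical solution on $0\le t\le T_0/\varepsilon^2$. Uniformly on this interval,*

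$$
\big\|z(t)-\varepsilon(Z_1\zeta)(\varepsilon y,y)\big\|_0\le o(\varepsilon)+C\varepsilon e^{-\gamma t},\tag{20}
$$

*where $\zeta$ is given by (18).*

*If the solution of (19) is global and $\sum_q|a_q(T)|\to0$, then (20) holds uniformly for all $t\ge0$. The solution of (1) then converges to a translate of the perturbed regime.*

No smallness of $z_*$ is required. For example, one can take $\xi(0)=0$ and add to $V_0$ any smooth, periodic, horizontal solenoidal flow $\varepsilon U(\varepsilon x_1,\varepsilon x_2)$ of zero average. This is the case left open in Zh09.

*Proof.* We solve

$$
z=e^{t\mathcal M}z(0)+\mathcal J\mathcal N(z),\qquad\mathcal Jg=\int_0^te^{(t-t')\mathcal M}\mathcal Dg(t')\,dt'.
$$

Since (5) is linear, only fluxes with $g^F=0$ occur.

*Step 1°. Linear estimates.* Let $\mathcal C$ act as $R(k)\Pi(k)$ for $0<|k|\le k_0$, and as zero for other $k$. It is shown in the Appendix that, for small $k_0$ and $\gamma$, and all $\mu\ge-\gamma$,

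$$
\|(I-\mathcal C)(e^{t\mathcal M}z_0+\mathcal Jg)\|_{2,\mu}\le C(\|z_0\|_2+\|g\|_{1,\mu}).\tag{21}
$$

The remaining part evolves by $e^{t\Lambda(k)}$. Its forcing satisfies $|\Pi\mathcal Dg_k|\le C|k|\,\|g_k\|_1$, by (14) and the divergence form of $\mathcal D$. By (C), time integration with the weight $e^{-\mu t}$ therefore produces the factor $C|k|/(\gamma|k|^2+\mu)$. If $g$ decays like $e^{-\gamma t}$, the unweighted integral is bounded by $C|k|$ times the norm of $g_k$. Since $|k|\ge\varepsilon\min_{q\neq0}|q|$, we obtain

$$
\|e^{t\mathcal M}z_0\|_{2,\mu}\le C\|z_0\|_2,\quad\|\mathcal Jg\|_{2,\mu}\le C\varepsilon^{-1}\|g\|_{1,\mu}\qquad(\mu\ge-\gamma'\varepsilon^2),\tag{22a}
$$

$$
\|\mathcal Jg\|_{2,\mu}\le C(1+\mu^{-1/2})\|g\|_{1,\mu}\qquad(\mu>0),\tag{22b}
$$

$$
\|\mathcal Jg\|_{2,0}\le C\|g\|_{1,-\gamma}.\tag{22c}
$$

*Step 2°. An approximate solution.* Put $z^a=z^c+z^s$, where

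$$
z^c=\varepsilon\!\!\sum_{0<|\varepsilon q|\le k_0}\!\!e^{\mathrm i\varepsilon q\cdot y}R(\varepsilon q)e^{-\mathrm i\varepsilon tA(q)}a_q(\varepsilon^2t),\qquad z^s=(I-\mathcal C)e^{t\mathcal M}z(0).
$$

By (16) and (21), $\|z^c\|_{2,0}+\|z^s\|_{2,-\gamma}\le C\varepsilon$. We claim that the defect

$$
\varrho=e^{t\mathcal M}z(0)+\mathcal J\mathcal N(z^a)-z^a
$$

satisfies $\|\varrho\|_{2,0}=o(\varepsilon)$ on $[0,T_0/\varepsilon^2]$.

By (7), $\|\mathcal N(z^a)-\mathcal N(z^c)\|_{1,-\gamma}\le C\varepsilon^2$, and the terms of degree three and higher in $\mathcal N(z^c)$ are $O(\varepsilon^3)$. Estimates (22c) and (22a) give

$$
\varrho=\mathcal Ce^{t\mathcal M}z(0)+\mathcal J\Phi_2(z^c,z^c)-z^c+O(\varepsilon^2).
$$

Substitute the integral form of (19) into the term $-z^c$. It splits into an initial-data part and a sum over pairs $(q',q'')$.

By (14), $\varepsilon^{-1}\Pi(\varepsilon q)z_{\varepsilon q}(0)\to a_q(0)$ for each $q$. The convergence holds in $\ell^1$, since the tails are controlled by those of $z_*$. By (15), (C) and dominated convergence, $\mathcal Ce^{t\mathcal M}z(0)$ cancels the initial-data part up to $o(\varepsilon)$.

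The contribution of a pair to either double sum has norm at most $C\varepsilon\sup|a_{q'}|\sup|a_{q''}|$, by (22a) and (16). By dominated convergence it suffices to treat one fixed pair. Its component under $I-\mathcal C$ is $O(\varepsilon^2)$ by (21), which also settles the case $q'+q''=0$.

For $q=q'+q''\ne0$, formulae (15) and (17) show that $\Pi(\varepsilon q)$, applied to the pair's contribution to $\mathcal J\Phi_2$, equals

$$
\varepsilon e^{-\mathrm iTA(q)/\varepsilon}\!\int_0^T\!e^{-(T-T')\bar D(q)}\!\!\sum_{\omega,\omega',\omega''}\!\!e^{\mathrm i(\omega-\omega'-\omega'')T'/\varepsilon}\,\pi_\omega\mathcal B_{q'q''}\big(\pi_{\omega'}a_{q'},\pi_{\omega''}a_{q''}\big)\,dT'+o(\varepsilon).
$$

By the Riemann–Lebesgue lemma, the integrals with $\omega\ne\omega'+\omega''$ tend to zero uniformly in $T\le T_0$. The remaining ones are exactly those in (19). This proves the claim.

*Step 3°. The error.* The difference $z'=z-z^a$ must solve

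$$
z'=\varrho+\mathcal J\big[\mathcal N(z^a+z')-\mathcal N(z^a)\big].
$$

Take $\mu=M^2\varepsilon^2$ and consider the ball $\|z'\|_{2,\mu}\le\varepsilon e^{-M^2T_0}$. In this ball $\|z'\|_{2,0}\le\varepsilon$. By (7) and (22b), the right-hand side has Lipschitz constant at most $C(\varepsilon+M^{-1})$, with $C$ independent of $M$.

Fix $M$ large and then take $\varepsilon$ small. The map sends the ball into itself and contracts with constant $1/2$. Its fixed point satisfies

$$
\|z'\|_{2,0}\le2e^{M^2T_0}\|\varrho\|_{2,0}=o(\varepsilon).
$$

Since $R(\varepsilon q)$ tends to $Z_1$ on each harmonic, dominated convergence gives $\|z^c-\varepsilon Z_1\zeta\|_{0,0}=o(\varepsilon)$. This proves (20).

*Step 4°. Continuation.* By (7) and (22a) with $\mu=-\gamma'\varepsilon^2$, there is $\delta_0>0$, independent of $\varepsilon$, with the following property. If $\|z(t_0)\|_2\le\delta_0\varepsilon$, the integral equation is a contraction on $[t_0,\infty)$, and

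$$
\|z(t)\|_2\le C\|z(t_0)\|_2\,e^{-\gamma'\varepsilon^2(t-t_0)}.
$$

At $t_0=T_0/\varepsilon^2$ we have $\|z(t_0)\|_2\le C\varepsilon\sum_q|a_q(T_0)|+o(\varepsilon)$, with $C$ independent of $T_0$. If the amplitudes tend to zero, a large $T_0$ makes both $z/\varepsilon$ and $\zeta$ as small as we please for all $t\geq t_0$. Hence (20) holds globally. Finally, $\dot\xi-c_0$ is integrable in time and $F\to0$, so $\xi-c_0t$ tends to a constant. ∎

## 8. Symmetric regimes: instability without the α-effect

Let the regime be symmetric about a vertical axis or parity-invariant, as in Zh09. Then $c_0=0$ and $\langle H_0\rangle=0$. The symmetry maps the regime with parameters $(F,b)$ to a translate of that with $(F,-b)$. Hence $c$ is odd in $b$, while $\sigma$ and $\alpha$ are even. Thus $c_1=\mathsf Cb$ for a $2\times2$ matrix $\mathsf C$, and $\sigma_1,\alpha_1$ depend on $F$ only. In particular, there is no α-effect.

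Define vectors $d(\ell)$ and $g(\ell)$ by

$$
d\cdot r=n\cdot\sigma_1(r\otimes\ell)\,\ell,\qquad g\cdot r=\alpha_1(r\otimes\ell).
$$

The linearisation of (10) becomes

$$
\partial_sr=\mathrm i\rho(\mathsf m\,n+\mathsf b\,\mathsf Cn),\qquad\partial_s\mathsf m=\mathrm i\rho\,d\cdot r,\qquad\partial_s\mathsf b=\mathrm i\rho\,g\cdot r.\tag{23}
$$

The characteristic polynomial of $A(\ell)$ is therefore $\det(\omega^2I-\mathsf S)$, where

$$
\mathsf S=n\otimes d+\mathsf Cn\otimes g,\qquad\det\mathsf S=\det(n,\mathsf Cn)\det(d,g).\tag{24}
$$

**Corollary.** *Let a symmetric regime satisfy (A), and let $\mathsf C$ have distinct real eigenvalues. Suppose $\det(d,g)\ne0$ in a direction for which $n$ is an eigenvector of $\mathsf C$. Then, for $\ell$ in an adjacent open arc, $\mathcal L_{\rho\ell}$ has an eigenvalue $\lambda(\ell)\rho+O(\rho^2)$ with $\lambda(\ell)>0$, as $\rho\to0^+$. If $d\cdot n\ge0$, the growing mode has a non-zero mean magnetic field.*

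*Proof.* The quadratic form $\det(n,\mathsf Cn)$ changes sign as $n$ crosses an eigenvector, while $\det(d,g)$ keeps its sign there. On one side $\det\mathsf S<0$, so $\mathsf S$ has a simple eigenvalue $-\lambda^2<0$. Theorem 1 gives the growing mode. If its limit had $\mathsf b=0$, then (23) would give $\lambda^2=-d\cdot n$. ∎

In this mechanism a non-uniform mean field makes the cells drift unevenly, the drift strains them, and the strain produces an e.m.f. The neutral modes of CZ15 have $U+\mathsf Cb=0$, so their matrix relating the mean flow to the mean field is $-\mathsf C$. Their equations apply precisely when $n$ is a real eigenvector of it. Under the conditions of the Corollary, perturbations in neighbouring directions grow on the time scale $\varepsilon^{-1}$, much faster than those equations evolve.

System (10) also explains the non-evolutionary equation that Zh09 obtains from the mean vorticity balance. For $F=O(\varepsilon^2)$, $b=O(\varepsilon)$ and negligible inertia, the momentum equation reduces to

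$$
\nabla\times\nabla\cdot\big(\sigma_1(F)+\sigma_2(0,b)\big)=0.
$$

This is a condition of elastic equilibrium, and it has the form of that equation. A mean flow of order $\varepsilon$ upsets the equilibrium and excites the modes of (23).

## 9. Decay of perturbations with large amplitudes

Call a resonance $q=q'+q''$, $\omega=\omega'+\omega''$ *trivial* if the vectors $(q',\omega')$ and $(q'',\omega'')$ are proportional. We consider two classes of regimes.

(i) All $A(q)$, $q\in\Gamma^*\setminus\{0\}$, have simple eigenvalues, and all resonances are trivial.

(ii) The regime is symmetric as in Section 8, and is also invariant under $H\to-H$ combined with a horizontal translation. All resonances among three non-zero frequencies are trivial. (The second symmetry is automatic when $H_0=0$.)

**Theorem 3.** *Assume (A)–(C) and either (i) or (ii). Every solution of (19) with smooth initial data is global and decays exponentially. The global conclusions of Theorem 2 therefore hold for every profile $z_*$.*

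*Proof.* *Step 1°. Trivial resonances.* Fix a lattice line $q=\rho\ell$ and a simple eigenvalue $\omega$ of $A(\ell)$, with real unit eigenvector $\hat a$. On this line the nonlocal operators in (11) act as constant real matrices. Hence $\mathcal B_{q'q''}=\mathrm i(\rho'+\rho'')\mathcal B_\ell$, with $\mathcal B_\ell$ real.

Write the $\hat a$-component of $a_q$ as $f_q\hat a$, and put $f(X)=\sum_\rho f_{\rho\ell}e^{\mathrm i\rho X}$ for a scalar variable $X$. The diffusion and trivial resonances in (19) give the real Burgers equation

$$
\partial_Tf=\nu_e\partial_X^2f+\beta_e\partial_X(f^2),\qquad\bar D(\ell)\hat a=\nu_e\hat a,\quad\pi_\omega\mathcal B_\ell(\hat a,\hat a)=\beta_e\hat a.\tag{25}
$$

By (16), $\nu_e\ge\gamma$ and $|\beta_e|\le C$. In case (i), system (19) is a collection of uncoupled equations (25), four for each lattice line.

*Step 2°. Case (ii).* The field reversal makes $c$ even and $\alpha$ odd in $b$. Together with Section 8, this gives $c\equiv0$ and $\alpha\equiv0$. The eigenvalues of $A(q)$ are $0,0$ and $\pm|q|(d\cdot n)^{1/2}$. Here $d\cdot n>0$ in every direction, since $A$ is non-zero and diagonalisable with real eigenvalues.

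The zero-frequency part $a_q^0=\pi_0a_q$ is determined by $b$ and $\operatorname{tr}F$. Now (10) gives $\partial_sb=0$ and $\partial_sJ=\nabla\cdot(JG^{-1}U)=0$, where $J=1+\operatorname{tr}F+\det F$. So the $b$-component of $\mathcal W_2$ vanishes. Along solutions of the linearised system, the trace of its $F$-component equals $-\partial_s\det F$, which has zero average in $s$.

Hence $a^0$ receives no resonant forcing, and $I_0=\sum_q|a_q^0|$ decays exponentially. Besides the terms in (25), the waves experience only scattering by $a^0$. This couples $f_q$ linearly to waves $f_{q''}$ of the same frequency, with coefficients at most $C|q||a^0_{q-q''}|$. Equality of frequencies implies $|q|\le C|q''|$.

*Step 3°. Bounds.* Put $I_0=0$ in case (i). Let $I_1^2=\sum|q|^2|f_q|^2$, with sums running over all waves. The Burgers nonlinearity conserves $\sum|f_q|^2$, so

$$
\frac d{dT}\sum|f_q|^2\le-\gamma I_1^2+CI_0^2\sum|f_q|^2.
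$$

Thus $\int I_1^2\,dT$ is bounded independently of the length of the time interval.

On any one lattice line $\sum|q|^{-2}\le C$, so the sum of $|f_q|$ over that line is at most $CI_1$. Consequently,

$$
\begin{aligned}
\frac d{dT}\sum|f_q|&\le-\gamma\sum|q|^2|f_q|+C(I_0+I_1)\sum|q||f_q|\\
&\le\Big(-\tfrac\gamma2\min_{q\ne0}|q|^2+C(I_0^2+I_1^2)\Big)\sum|f_q|.
\end{aligned}
$$

By Gronwall's inequality, $\sum_q|a_q|$ stays bounded and decays exponentially. ∎

The resonance conditions are easy to check for regimes invariant under rotation by $\pi/3$. The tensors $\mathsf C,\alpha_1,\sigma_1$ have rank at most four, so they are then invariant under all rotations of the plane. The wave speeds $\pm v_1,\pm v_2$ do not depend on direction.

Three waves with the same non-zero speed can resonate only trivially, by the triangle inequality. A resonance involving both speeds places $v_1/v_2$ in a countable set determined by $\Gamma^*$. Thus, when $v_1v_2\ne0$, (i) holds for all but countably many ratios $v_1/v_2$. In the presence of the field-reversing symmetry, (ii) always holds.

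## 10. Conclusion

We have derived amplitude equations for free convection that admit an independent mean flow, two slow spatial variables and a significant α-effect. All of them are evolutionary. Their wave speeds and nonlinear coefficients are determined by the drift, stress and e.m.f. of uniformly strained regimes. Under (A)–(C) they approximate solutions of the Boussinesq equations with an error that is small relative to the perturbation. In the classes of Section 9 the finite-time blow-up found numerically for the equations of CZ15 cannot occur.

The results have the following limits.

- Hypotheses (B) and (C) express linear stability of the regime. We have not verified them, or the conditions of the Corollary, for a particular computed dynamo.
- Hypothesis (C) excludes Jordan blocks of $A$. These arise, for instance, when $\mathsf C=0$ but $\det(d,g)\ne0$.
- Estimate (20) gives no rate of convergence. It determines the order-one displacement of the cells up to a uniform shift and an error $o(1)$, and so does not resolve the displacements of order $\varepsilon$ studied in Zh09.
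- Time-periodic regimes, which have a third phase, are not covered.

## Appendix. The estimate for the damped modes

We prove (21). The field on its left-hand side solves $\partial_tz=\mathcal Mz+f$ with $f=(I-\mathcal C)\mathcal Dg$ and $z(0)=(I-\mathcal C)z_0$. The projection $\mathcal C$ is bounded in the norms (2), since $\Pi(k)$ is uniformly bounded on $L^2$ and $R(k)$ is uniformly smooth. It therefore suffices to bound $\|z\|_{2,\mu}$ by $C(\|z(0)\|_2+\|f\|_{0,\mu})$.

Write

$$
\mathcal M=\operatorname{diag}(1,\nu,\eta,\kappa)\nabla^2-1+\mathcal M''.
$$

Then $\|\mathcal M''z\|_{0,\mu}\le C\|z\|_{1,\mu}$. Indeed, the only second derivatives of $w$ in $\mathcal M$ are the molecular diffusion terms, and all derivatives of $F=\chi F$ are bounded in terms of $F$. For the same reason the operators $\mathcal M_k$ are uniformly sectorial in $L^2$ of the cell.

Their spectra on the range of $I-\mathcal C$ are located as follows.

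- For $k=0$, admissibility reduces $\mathcal M_k$ to $\mathcal M'$, whose spectrum lies in the open left half-plane by (B).
- For $0<|k|\le k_0$, the spectrum other than that of $\Lambda(k)$ lies in a fixed left half-plane, by perturbation from $\mathcal M'$. We choose $k_0$ small enough for this, for Section 5 and for (C).
- For $|k|>k_0$ we have $\mathcal M_k=\mathcal L_k$, and (B) applies on the closure of this set.

The parameters $k$, or $(\rho,\ell)$ near the origin, range over compact sets. The resolvents are thus uniformly bounded on a fixed sectorial contour in the left half-plane. Integration along it gives

$$
\|e^{t\mathcal M_k}(I-\mathcal C)\|_{L^2\to L^2}\le Ce^{-2\gamma t}
$$

for some $0<\gamma\le1/2$. Hence, for $\mu\ge-\gamma$,

$$
\sum_k\sup_te^{-\mu t}\|z_k(t)\|_{L^2}\le C(\|z(0)\|_2+\|f\|_{0,\mu}).\tag{A.1}
$$

Next, treat $\mathcal M''z+f$ as a forcing and solve the damped heat equation for each Fourier coefficient. This gives

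$$
\|z\|_{2,\mu}\le C_1(\|z(0)\|_2+\|f\|_{0,\mu}+\|z\|_{1,\mu}).\tag{A.2}
$$

These norms are finite on finite time intervals. For large $\mu$ the heat solution operator has norm $O(\mu^{-1/2})$ from $\|\cdot\|_{0,\mu}$ to $\|\cdot\|_{1,\mu}$, so iteration converges. On a finite interval the norms with different $\mu$ are equivalent.

Split $\|z\|_{1,\mu}$ at $1+|K|=2C_1$. The higher harmonics contribute at most $\|z\|_{2,\mu}/(2C_1)$ and are absorbed by the left-hand side of (A.2). For each $k$ the number of lower harmonics is bounded independently of $\varepsilon$, so (A.1) bounds their total contribution. The constants do not depend on the time interval, and (21) follows. ∎
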